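\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Optimal rates for operator splitting for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Godunov ($p=1$) and Strang ($p=2$) splittings of the KdV equation on the line, with time step $h$. For data in $H^s$, $s>3/2$, we show that the error in $H^r$ is $O(h^{\min\{(s-r)/2,\,p\}})$ and that the exponent $(s-r)/2$ is optimal. If the Burgers step is solved in the entropy sense, the estimate in $L^2$ remains true for $s>3/4$ but is false for $0<s<1/6$, and both methods converge for all data in $L^2$.
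\end{abstract}
\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\[
u_t=uu_x-u_{xxx},\qquad u|_{t=0}=u_0,\qquad x\in\R,
\]
is put together from two equations of very different character. The flow $S(t)$ of the Airy equation $u_t=-u_{xxx}$ is unitary on every $H^s$, while the flow $\Phi(t)$ of the Burgers equation $u_t=uu_x$ produces shocks and has no classical $H^s$ theory for $s\le3/2$. The KdV equation itself is globally well posed in $H^s$ for all $s\ge0$ \cite{Bou,KPV96}.

Operator splitting with time step $h=\Delta t$ approximates $u(nh)$ by applying one of the maps
\begin{equation}\label{methods}
S(h)\Phi(h),\quad \Phi(h)S(h),\quad S(\tfrac h2)\Phi(h)S(\tfrac h2),\quad \Phi(\tfrac h2)S(h)\Phi(\tfrac h2)
\end{equation}
$n$ times to $u_0$. The first two are Godunov splittings, of formal order $p=1$, and the last two are Strang splittings, of formal order $p=2$.

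For the KdV equation the method goes back to Tappert \cite{Tap}. Holden, Karlsen and Risebro \cite{HKR} showed that if it converges, the limit is a weak solution. The first error estimates are due to Holden, Karlsen, Risebro and Tao \cite{HKRT}. For $u_0\in H^s$ they obtained first order in $H^{s-3}$ for Godunov splitting when $s\ge5$, and second order in $H^{s-9}$ for Strang splitting when $s\ge17$. Holden, Lubich and Risebro \cite{HLR} proved second order in $H^r$ for data in $H^{r+5}$, for integers $r\ge1$. Losses of three and five derivatives are what the commutators in the local error dictate, and to our knowledge they are the best known for \eqref{methods}. Rougher data have been treated by changing the scheme. On the torus, Rousset and Schratz \cite{RS} obtained the rate $h^{\min\{s/3,1\}}$ in $L^2$, $s>0$, for a splitting with a frequency filter, and there are resonance-based integrators such as that of \cite{WZ}. For finite differences on the line see \cite{AF,CLR,HKoR}.

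Here we leave the schemes \eqref{methods} as they are, and write $v(t)$ for the approximation. In Theorem \ref{thm:main} we prove that for $u_0\in H^s$ with $s>3/2$, and $h$ small,
\begin{equation}\label{rate}
\norm{v(t)-u(t)}_{H^r}\le Ch^{\min\{(s-r)/2,\,p\}},\qquad 0\le r\le s,\quad t\in[0,T].
\end{equation}
Theorem \ref{thm:lower} and Corollary \ref{cor:single} show that $(s-r)/2$ cannot be increased. Thus Godunov splitting needs exactly two extra derivatives to reach its full order, and Strang splitting exactly four.

If $\Phi(t)$ is the entropy solution operator, the schemes make sense for all $u_0\in L^2$ and all $h$. We show that \eqref{rate} with $r=0$ then holds for all $s>3/4$. In Theorem \ref{thm:L2} we prove that for every $u_0\in L^2$
\[
\norm{v(t)-u(t)}_{L^2}\le C\norm{\min\{1,h^{1/3}(1+\xi^2)\}\,\hat u_0}_{L^2},\qquad t\in[0,T].
\]
This tends to zero with $h$, so the convergence assumed in \cite{HKR} does take place on the line. One might hope that \eqref{rate} with $r=0$ holds for all $s>0$. It does not: for $s<1/2$ the exponent is at most $s/(3-6s)$, which is less than $s/2$ when $0<s<1/6$. We do not determine the best exponent for $0<s\le3/4$. In that range we only prove that it is at least $s/6$.

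The idea is to regard the splitting as a KdV equation whose dispersion is driven by a step function of time, in the spirit of modulated dispersion \cite{CG}. Local errors oscillate, and they accumulate only at numerical resonances, which we control by bilinear estimates for Airy waves sampled in time. Several tools are borrowed. Summation by parts of local errors below a frequency cut-off appears in \cite{BCF,BMW}, and bilinear space-time estimates are used for error bounds in \cite{RS,Ruf}. The relative entropy method \cite{Daf} was applied to KdV schemes with $s\ge3/4$ in \cite{CLR}, and Kato's smoothing effect \cite{Kat} to schemes with $L^2$ data in \cite{AF,HKoR}. The modified energy in Section \ref{sec:L2} is a normal form of the kind behind the uniqueness theorems of \cite{BIT,Zho}. The lower bounds isolate the second Picard iterate, as in \cite{BT}.

Section \ref{sec:split} sets up the schemes. We then prove \eqref{rate} in Section \ref{sec:rates}, treat $L^2$ data in Section \ref{sec:L2}, and end with the lower bounds in Section \ref{sec:lower}.

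\section{Operator splitting}\label{sec:split}

Throughout, $T>0$ is fixed, $0<h\le1$, and $u_0$ is real valued. We write $\norm{\cdot}$ for the norm in $L^2(\R)$, and time norms are taken over $[0,T]$. Implicit constants depend on $T$, on the Sobolev exponents, and on a bound $R$ for the norm of $u_0$, but never on $h$. We put $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and normalize the Fourier transform by $f(x)=\int\hat f(\xi)e^{ix\xi}d\xi$, so that $S(t)$ has symbol $e^{it\xi^3}$.

\subsection{The Burgers step}
For $f\in L^2\cap L^\infty$ let $b(t)=\Phi(t)f$ be the entropy solution of the Burgers equation \cite{Daf}. It satisfies $b_x\ge-1/t$ and
\begin{equation}\label{entropy}
b_t=\tfrac12(b^2)_x,\qquad (b^2)_t\le\tfrac23(b^3)_x
\end{equation}
in the sense of distributions. Consequently
\begin{equation}\label{Bbounds}
\norm{b(t)}\le\norm f,\qquad \norm{b(t)}_{L^\infty}^3\le3t^{-1}\norm f^2 .
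\end{equation}
Indeed, if $|b(x_0)|=m$, then $|b(x)|\ge m-|x-x_0|/t$ on one side of $x_0$.

For $f\in L^2$ let $f_k$ be $f$ truncated at the levels $\pm k$, so that $f-f_k\to0$ in $L^1\cap L^2$. By $L^1$ contraction and \eqref{Bbounds}, $\Phi(t)f_k$ converges in $L^2$ for each $t$, and in $L^3([0,T]\times\R)$. The limit defines the semigroup $\Phi(t)$ on $L^2$. The bounds \eqref{Bbounds} persist, and \eqref{entropy} may be integrated between any two times against a nonnegative smooth weight that is bounded together with its derivatives.

If $f\in H^s$ with $s>3/2$, then $b$ is continuous with values in $H^s$ as long as the right-hand side of
\begin{equation}\label{KP}
\norm{b(t)}_{H^s}\le\norm f_{H^s}\exp\Big(C_s\int_0^t\norm{b_x}_{L^\infty}dt'\Big)
\end{equation}
is finite, and \eqref{KP} holds there. This is the standard consequence of the commutator estimate of \cite{KP}.

\subsection{A discrete clock}
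To the four methods \eqref{methods} we associate, in the same order, the step functions
\[
\theta(t)=h\lfloor t/h\rfloor,\quad h\lfloor t/h\rfloor+h,\quad h\lfloor t/h\rfloor+\tfrac h2,\quad h\lfloor t/h+\tfrac12\rfloor .
\]
In all cases $\theta(t)\in\frac h2\Z$, $\theta(t+h)=\theta(t)+h$, and $|\theta(t)-t|\le h$. If $p=2$, then also $\int_0^h(\theta(t)-t)\,dt=0$.

Define the continuous function $V$ by $V(0)=u_0$ and the requirement that
\[
b(t)=S(\theta(t))V(t)
\]
evolves by $\Phi$ on each interval where $\theta$ is constant. At each jump of $\theta$ the function $b$ is hit by $S(h)$. Set $v(t)=S(t)V(t)$. Then $v(nh)$ is the result of $n$ steps of the method. For the first method, $v(t)$ is the diagonal value $v(t,t)$ of \cite{HKRT}.

Write $\xi=\xi_1+\xi_2$ and $\Omega=\xi^3-\xi_1^3-\xi_2^3=3\xi\xi_1\xi_2$. For a symbol $m(\xi_1,\xi_2)$ and $\sigma\in\R$ define
\[
\widehat{B^\sigma_m(f,g)}(\xi)=\frac{i\xi}2\int m\,e^{-i\sigma\Omega}\hat f(\xi_1)\hat g(\xi_2)\,d\xi_1,\qquad B^\sigma=B^\sigma_1 .
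\]
With $U(t)=S(-t)u(t)$, the KdV equation and its splitting read
\begin{equation}\label{UV}
U_t=B^t(U,U),\qquad V_t=B^{\theta(t)}(V,V),
\end{equation}
and $v-u$ has the same Sobolev norms as $V-U$.

\begin{lemma}\label{lem:relative}
Let $Y\colon[0,T]\to H^2$ be Lipschitz and real valued. Put $F=Y_t-B^\theta(Y,Y)$, $y=S(\theta)Y$ and $w=b-y$. Then
\[
\norm{w(t)}^2\le\norm{w(0)}^2+\int_0^t\Big(\int y_xw^2\,dx+2\norm F\norm w\Big)dt'.
\]
\end{lemma}
\begin{proof}
The norm $\norm w=\norm{V-Y}$ is unchanged at the jumps of $\theta$. Between jumps, $\norm b$ does not increase, $y_t=yy_x+S(\theta)F$, and $\frac d{dt}\int by=\int(by_t-\frac12b^2y_x)$. Expand $\norm{b-y}^2$ and use $\int y^2y_x=0$.
\end{proof}

\subsection{The KdV equation}
Let $\norm X_{\W^\sigma}$ be the infimum of $\int\norm{X_\lambda}_{H^\sigma}d\lambda$ over all representations $X(t)=\int e^{i\lambda t}X_\lambda\,d\lambda$ on $[0,T]$. By extension in time and the Cauchy--Schwarz inequality, this norm is dominated by that of $H^\beta_tH^\sigma$ if $\beta>1/2$, and
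\begin{equation}\label{carlson}
\norm X_{\W^0}^2\lesssim\norm X_{L^2_tL^2}\norm X_{H^1_tL^2}.
\end{equation}
By Minkowski's inequality, the linear and bilinear space-time estimates below, stated for inputs independent of $t$, extend to inputs in $\W^\sigma$. We use this without further comment.

From \cite{Bou,KPV96} we take the following. For $u_0\in H^s$, $s\ge0$, the solution is global and conserves $\norm u$. It satisfies $\norm U_{H^\beta_tH^s}\le C\norm{u_0}_{H^s}$ for some $\beta>1/2$, whence
\begin{equation}\label{bourgain}
\norm U_{\W^s}\le C(s,T,\norm{u_0})\norm{u_0}_{H^s}.
\end{equation}
The map $u_0\mapsto u\in C([0,T];L^2)$ is Lipschitz on bounded subsets of $L^2$. We also need the local smoothing and maximal function estimates of \cite[Section 2]{KPV91}:
\begin{equation}\label{linear}
\norm{\partial_xS(t)f}_{L^\infty_xL^2_t}\lesssim\norm f,\qquad
\sum_{j\in\Z}\norm{S(t)f}^2_{L^\infty([0,T]\times[j,j+1])}\lesssim\norm f_{H^1}^2 .
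\end{equation}

\section{Optimal rates of convergence}\label{sec:rates}

\subsection{Sampled Airy waves}
Let $\vartheta(t)$ stand for either $\theta(t)$ or $t$, and put $h_\vartheta=h$ in the first case and $h_\vartheta=0$ in the second.

\begin{lemma}\label{lem:sampling}
Let $\omega$ be a real quadratic polynomial and $J$ a bounded interval, and put $\mu=\sup_a|\{\zeta\in J:|\omega(\zeta)-a|\le1\}|$. Then
\[
\int_0^T\Big|\int_Je^{-i\vartheta(t)\omega(\zeta)}g(\zeta)\,d\zeta\Big|^2dt\lesssim(\mu+h_\vartheta|J|)\int_J|g|^2d\zeta .
\]
\end{lemma}
\begin{proof}
Choose a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[0,T+1]$ and $\hat\varphi$ supported in $[-1,1]$. If $\vartheta=\theta$, the left-hand side is at most
\[
h\sum_{\sigma\in\theta(0)+h\Z}\varphi(\sigma)\Big|\int_Je^{-i\sigma\omega}g\,d\zeta\Big|^2 .
\]
By Poisson summation this is a quadratic form in $g$ whose kernel is bounded and vanishes unless $\omega(\zeta)-\omega(\zeta')\in\Lambda=[-1,1]+2\pi h^{-1}\Z$. By Schur's test it suffices to show that each set $\{\zeta\in J:\omega(\zeta)\in a+\Lambda\}$ has measure $O(\mu+h|J|)$.

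Split $J$ at the critical point of $\omega$, and traverse each part in the direction in which $|\omega'|$ increases. The first component of the set has length at most $\mu$. Every later component is preceded by a gap on which $\omega$ changes by $2\pi/h-2\ge4/h$, so its length is at most $h/2$ times the length of that gap. This gives the bound. For $\vartheta(t)=t$ the sum is an integral and $\Lambda=[-1,1]$.
\end{proof}

For dyadic $M\ge2$ let $P_M$ be the Fourier projection onto $M/2<|\xi|\le M$, and let $P_1$ project onto $|\xi|\le1$. Set $\Gamma=\{|\xi_1-\xi_2|<|\xi|/2\}$. This is the set where $\xi_1/\xi$ and $\xi_2/\xi$ lie in $(1/4,3/4)$.

\begin{lemma}\label{lem:bilinear}
Let $1\le K\le M$ and $|m|\le1$, and let $\hat f$ and $\hat g$ be supported in $[-K,K]$ and $[-M,M]$, respectively.
\begin{itemize}
\item[(i)] If $m=0$ on $\Gamma$, then $\|B^{\vartheta(t)}_m(f,g)\|_{L^2_tL^2}\lesssim(1+h_\vartheta^{1/2}K^{1/2}M)\norm f\norm g$.
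\item[(ii)] If $h_\vartheta M^2\lesssim1$, then $\|B^{\vartheta(t)}_m(f,g)\|_{L^2_tL^2}\lesssim K^{3/4}\norm f\norm g$.
\item[(iii)] If $m=0$ outside $\Gamma$, then for all $\lambda\in\R$ and $t\le T$,
\[
\Big\|\int_0^te^{i\lambda t'}B^{\vartheta(t')}_m(f,g)\,dt'\Big\|\lesssim(1+h^{1/2}K^{3/2})\norm f\norm g .
\]
\item[(iv)] If $M$ is dyadic and $h_\vartheta M^2\lesssim1$, then $\norm{S(\vartheta(t))P_Mg}_{L^2_tL^\infty}\lesssim M^{-1/4}\norm g$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii) we fix $\xi$, apply Lemma \ref{lem:sampling} in the variable $\xi_1$, and then integrate in $\xi$. Outside $\Gamma$ there are at most two intervals of length $O(K)$, on which $|\partial_{\xi_1}\Omega|=3|\xi||\xi_1-\xi_2|\ge\frac32\xi^2$. Hence $\xi^2(\mu+h_\vartheta|J|)\lesssim1+h_\vartheta KM^2$, which gives (i). On $\Gamma$ we have $|J|\le|\xi|\le4K$ and $|\partial_{\xi_1}^2\Omega|=6|\xi|$, so $\mu\lesssim|\xi|^{-1/2}$. Hence $\xi^2(\mu+h_\vartheta|J|)\lesssim K^{3/2}+h_\vartheta K^3$. Together with (i) this gives (ii).

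For (iii), pair with $\psi\in L^2$ and use the Cauchy--Schwarz inequality in $(t',\xi_1)$. It remains to bound
\[
\int\xi\,m\,e^{-i\vartheta(t')\Omega}\hat g(\xi-\xi_1)\overline{\hat\psi(\xi)}\,d\xi
\]
in $L^2(dt'd\xi_1)$, where $|\xi_1|\le K$. For fixed $\xi_1$ the variable $\xi$ ranges over the interval $4/3<\xi/\xi_1<4$, where $|\partial_\xi\Omega|=3|\xi_1||2\xi-\xi_1|\ge5\xi_1^2$. Lemma \ref{lem:sampling} gives the factor $\xi_1^2(\xi_1^{-2}+h|\xi_1|)\le1+hK^3$, as required.

Part (iv) is Bernstein's inequality if $M=1$. Otherwise, by van der Corput's lemma, $S(\sigma)$ smoothly localized to $|\xi|\sim M$ maps $L^1$ to $L^\infty$ with norm $O(\min\{M,(M|\sigma|)^{-1/2}\})$. With $\sigma=\vartheta(t)-\vartheta(t')$, the integral of this over $t'\in[0,T]$ is $O(h_\vartheta M+M^{-1/2})=O(M^{-1/2})$. A $TT^*$ argument finishes the proof.
\end{proof}

\subsection{An approximate solution}
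Let $s>3/4$ and $\norm{u_0}_{H^s}\le R$, and put
\[
r=\max\{0,s-2p\},\qquad N=h^{-1/2},\qquad \eps=N^{r-s}=h^{\min\{s/2,p\}}.
\]

\begin{lemma}\label{lem:approx}
There is a real valued Lipschitz function $Y\colon[0,T]\to L^2$, with $\hat Y$ supported in $[-2N,2N]$, such that $F=Y_t-B^\theta(Y,Y)$ and $y=S(\theta)Y$ satisfy
\[
\norm{Y-U}_{L^\infty_tH^r}+\norm F_{L^1_tH^r}\lesssim\eps,\qquad
\norm Y_{L^\infty_tH^s}+\norm{y_x}_{L^1_tL^\infty}\lesssim1 .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto $|\xi|\le N$ and $\bar U=\Pi U$, so that $\|U-\bar U\|_{H^r}\lesssim\eps$. Write $[X]_M=\norm{P_MX}_{\W^0}$. By \eqref{bourgain}, $[\bar U]_M\le[U]_M\lesssim M^{-s}$.

Let $m_1$, $m_2$, $m_3$ be the indicator functions of the sets
\[
\{h|\Omega|\le1\},\qquad\{h|\Omega|>1\}\cap\Gamma,\qquad\{h|\Omega|>1\}\setminus\Gamma,
\]
and put $D_j=B^{\theta(t)}_{m_j}(\bar U,\bar U)-B^t_{m_j}(\bar U,\bar U)$. Then
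\[
\bar U_t-B^\theta(\bar U,\bar U)=F_0-D_1-D_2-D_3,\qquad F_0=\Pi B^t(U,U)-B^t(\bar U,\bar U).
\]
The terms $F_0$ and $D_3$ will turn out to be small. We remove the other two by correctors. With
\begin{equation}\label{G}
G(t)=\int_0^t\big(e^{-i\theta(t')\Omega}-e^{-it'\Omega}\big)\,dt'
\end{equation}
we define
\[
Z_1=B^0_{m_1G(t)}(\bar U,\bar U),\qquad Z_2=\int_0^tD_2\,dt',\qquad X=\bar U+Z_2,\qquad Y=X+Z_1 .
\]
Since $\partial_tZ_1=D_1+2B^0_{m_1G}(\bar U_t,\bar U)$, we find
\begin{equation}\label{residual}
F=F_0-D_3-B^\theta(Z_2,X+\bar U)+2B^0_{m_1G}(\bar U_t,\bar U)-B^\theta(Z_1,Y+X).
\end{equation}

\emph{The term $F_0$.} We have $F_0=B^t_m(U,U)$, where $|m|\le1$ and $m=0$ if $|\xi_1|,|\xi_2|\le N/2$. Decompose both inputs dyadically. Lemma \ref{lem:bilinear}(ii) with $\vartheta(t)=t$ gives
\[
\norm{F_0}_{L^2_tH^r}\lesssim\sum_{M>N/2}\ \sum_{K\le M}M^{r-s}K^{3/4-s}\lesssim\eps .
\]

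\emph{The term $D_3$.} Only inputs of dyadic sizes $K\le M\le2N$ with $6hKM^2>1$ contribute. By Lemma \ref{lem:bilinear}(i), and since $s>1/2$,
\[
\norm{D_3}_{L^2_tH^r}\lesssim\sum_{M\le2N}\ \sum_{K>(6hM^2)^{-1}}h^{1/2}M^{1+r-s}K^{1/2-s}\lesssim\sum_{M\le2N}h^sM^{r+s}\lesssim\eps .
\]

\emph{The corrector $Z_2$.} The piece $P_MD_2$ vanishes unless $h^{-1/3}<M\le4N$, and it involves only inputs of size comparable to $M$. Parts (ii) and (iii) of Lemma \ref{lem:bilinear} give
\[
\norm{P_MZ_2}_{H^1_tL^2}\lesssim M^{3/4-2s},\qquad\norm{P_MZ_2}_{L^\infty_tL^2}\lesssim h^{1/2}M^{3/2-2s}.
\]
Thus $[Z_2]_M\lesssim h^{1/4}M^{9/8-2s}$ by \eqref{carlson}. Since $2s-r>9/8$ and $s+r>3/4$,
\begin{equation}\label{Z2}
\sum_MM^r[Z_2]_M\lesssim h^{(2s-r)/3-1/8}=\eps\,h^{(s+r)/6-1/8}\le\eps .
\end{equation}
Because all frequencies are $O(N)$, it follows that $\norm X_{L^\infty_tH^s}\lesssim1$ and $[X]_M\lesssim M^{-s}$. Parts (iv) and (ii) of Lemma \ref{lem:bilinear} now yield
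\[
\norm{\partial_xS(\theta)X}_{L^2_tL^\infty}\lesssim\sum_MM^{3/4-s}\lesssim1
\]
and
\[
\norm{B^\theta(Z_2,X+\bar U)}_{L^2_tH^r}\lesssim\sum_M[Z_2]_M\Big(\sum_{L\le M}M^rL^{3/4-s}+\sum_{L>M}M^{3/4}L^{r-s}\Big).
\]
The bracket is $O(M^r)$, so by \eqref{Z2} the last expression is $O(\eps)$.

\emph{The corrector $Z_1$.} Suppose that $0<h|\Omega|\le1$, and write $t=nh+t'$ with $0\le t'<h$. Then
\[
G(t)=G(h)\sum_{k=0}^{n-1}e^{-ikh\Omega}+e^{-inh\Omega}G(t').
\]
The sum is $O((h|\Omega|)^{-1})$, and $|G(t')|\le h^2|\Omega|$. Moreover $|G(h)|\lesssim h(h|\Omega|)^p$ by Taylor's formula, where for $p=2$ we use that $\theta(t)-t$ has mean zero. Hence $|m_1G|\lesssim h^q|\Omega|^{q-1}$ for $1\le q\le p$. We choose $q=1$ if $s-r\le2$ and $q=2$ otherwise. Then
\[
q\le p,\qquad s\le r+2q,\qquad s>q-\tfrac12 .
\]

Let $\xi_+$ and $\xi_-$ be the larger and the smaller of $\langle\xi_1\rangle$ and $\langle\xi_2\rangle$. For $\rho\ge0$ we have
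\[
\langle\xi\rangle^\rho|\xi||m_1G|\lesssim N^{-2q}\xi_+^{\rho+2q-1}\xi_-^{q-1}.
\]
If $\hat f,\hat g$ are supported in $[-N,N]$ and $\alpha\ge s$, then Young's inequality and $s>q-\frac12$ give
\begin{equation}\label{young}
\Big\|\int\xi_+^\alpha\xi_-^{q-1}|\hat f(\xi_1)||\hat g(\xi_2)|\,d\xi_1\Big\|_{L^2_\xi}\lesssim N^{\alpha-s}\norm f_{H^s}\norm g_{H^s}.
\end{equation}
Therefore
\begin{equation}\label{Z1}
\norm{Z_1}_{H^\rho}\lesssim N^{\rho-s-1}\quad\text{for $\rho=s$ and $\rho=r+1$}.
\end{equation}
In particular $\norm{Z_1}_{H^r}\lesssim\eps$, $\norm Y_{H^s}\lesssim1$, and $\norm{\partial_xS(\theta)Z_1}_{L^\infty}\lesssim N\norm{Z_1}_{H^s}\lesssim1$.

Two terms of \eqref{residual} remain. We have $\bar U_t=\frac12\partial_x\Pi S(-t)(u^2)$ and $\norm{u^2}_{H^s}\lesssim1$. The derivative costs one more factor $\xi_+$, so \eqref{young} with $\alpha=r+2q$ gives $\|B^0_{m_1G}(\bar U_t,\bar U)\|_{H^r}\lesssim\eps$. Finally, with $\rho=\min\{s,r+1\}$ the space $H^\rho$ is an algebra, and \eqref{Z1} gives
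\[
\norm{B^\theta(Z_1,Y+X)}_{H^r}\lesssim N^{r+1-\rho}\norm{Z_1}_{H^\rho}\norm{Y+X}_{H^\rho}\lesssim\eps .\qedhere
\]
\end{proof}

\subsection{The error estimate}
First let $3/4<s\le2p$, so that $r=0$. We insert the function $Y$ of Lemma \ref{lem:approx} into Lemma \ref{lem:relative}. Gronwall's inequality gives $\norm{V-Y}\lesssim\eps$, and hence $\norm{V-U}\lesssim\eps$. For $s>2p$ we apply this with $s$ replaced by $2p$. Thus for all $s>3/4$
\begin{equation}\label{L2rate}
\norm{V-U}_{L^\infty_tL^2}\lesssim h^{\min\{s/2,p\}}.
\end{equation}

Now let $s>3/2$. We bound $V$ in $H^s$ by a bootstrap, as in \cite{HKRT}. Fix $\sigma\in(3/2,s)$ and put $C_0=\norm U_{L^\infty_tH^s}$. As long as $\norm V_{H^\sigma}\le C_0+1$, the estimate \eqref{KP} and the unitarity of $S$ give $\norm V_{H^s}\le C_1$, with $C_1$ independent of $h$. Interpolating with \eqref{L2rate}, we then get $\norm{V-U}_{H^\sigma}\le1/2$ if $h\le h_0(s,T,R)$. By continuity, for such $h$,
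\begin{equation}\label{Hs}
\norm V_{L^\infty_tH^s}\le C_1 .
\end{equation}

Finally let $s>2p$ and $r=s-2p$. Between the jumps of $\theta$ the difference $w=b-y$ satisfies
\[
w_t=(aw)_x-S(\theta)F,\qquad a=\tfrac12(b+y),
\]
and $a$ is bounded in $H^s\subset H^{r+2}$. Since $|\xi\langle\xi\rangle^r-\xi_2\langle\xi_2\rangle^r|\lesssim\langle\xi_1\rangle^{r+1}\langle\xi_2\rangle^r$, the commutator of $\partial_x\langle\partial_x\rangle^r$ with $a$ is bounded from $H^r$ to $L^2$. An integration by parts gives $|((aw)_x,w)_{H^r}|\lesssim\norm w_{H^r}^2$. By Gronwall's inequality and Lemma \ref{lem:approx},
\begin{equation}\label{Hrrate}
\norm{V-U}_{L^\infty_tH^{s-2p}}\lesssim h^p .
\end{equation}
We interpolate \eqref{Hs} with \eqref{L2rate} if $s\le2p$, and with \eqref{Hrrate} if $s>2p$. This proves our main result.

\begin{theorem}\label{thm:main}
Let $v$ be given by one of the methods \eqref{methods}, of formal order $p$, and let $\norm{u_0}_{H^s}\le R$.
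\begin{itemize}
\item[(a)] If $s>3/2$ and $h\le h_0$, then no shocks form up to time $T$, and
\[
\norm{v(t)-u(t)}_{H^r}\le Ch^{\min\{(s-r)/2,\,p\}},\qquad0\le r\le s,\quad t\in[0,T].
\]
\item[(b)] If $s>3/4$, the estimate with $r=0$ holds for all $h\le1$.
\end{itemize}
The constants $C$ and $h_0>0$ depend only on $s$, $T$ and $R$.
\end{theorem}

\section{Square integrable initial data}\label{sec:L2}

In this section we assume only that $\norm{u_0}\le R$. Fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $Q_L$ be the multiplier with symbol $\chi(\xi/L)$.

\subsection{Local smoothing}
Kato's argument controls a derivative of the solution during the Airy steps. We need to transfer this control to the Burgers steps.

\begin{lemma}\label{lem:kato}
If $h\le h_0(T,R)$ and $M\ge1$, then
\[
\sup_{x_0}\int_0^T\!\!\int_{x_0}^{x_0+1}|(1-Q_M)b|^2\,dx\,dt\lesssim M^{-2}+h .
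\]
\end{lemma}
\begin{proof}
Let $\psi=\pi/2+\arctan(x-x_0)$, $\phi=\psi'$, and $\norm f_\phi^2=\int\phi f^2$. All derivatives of $\phi$ are $O(\phi)$, and $\phi(x+x')\le2\langle x'\rangle^2\phi(x)$. Since the convolution kernels involved decay rapidly, we have for $L\ge1$
\begin{equation}\label{weighted}
\norm{Q_Lf}_\phi\lesssim\norm f_\phi,\quad\norm{\partial_xQ_Lf}_\phi\lesssim L\norm f_\phi,\quad\norm{(1-Q_L)f}_\phi\lesssim L^{-1}\norm{f_x}_\phi .
\end{equation}
A solution $a(\sigma)$ of the Airy equation satisfies
\begin{equation}\label{airy}
\frac d{d\sigma}\int\psi a^2=-3\norm{a_x}_\phi^2+\int\phi''a^2 .
\end{equation}
The same identity with $\phi$ in place of $\psi$ gives $|\frac d{d\sigma}\norm a_\phi^2|\lesssim\norm a^2_\phi+\norm{a_x}_\phi^2$, and therefore
\begin{equation}\label{trace}
\norm{a(h)}_\phi^2\lesssim\int_0^h\big(h^{-1}\norm a_\phi^2+\norm{a_x}_\phi^2\big)\,d\sigma .
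\end{equation}

Let $I_0,I_1,\dots$ be the intervals of constancy of $\theta$ that meet $[0,T]$. The interval $I_0$ contributes $O(h)$ to the integral in the lemma. For $n\ge1$ the Burgers step on $I_n$ starts from $a_n(h)$, where $a_n$ is the Airy solution that starts from the final value of $b$ on $I_{n-1}$. Put
\[
d_n=\int_0^h\norm{\partial_xa_n}_\phi^2\,d\sigma,
\]
which is finite by \eqref{airy}. On $I_n$ we measure time from the left endpoint and write $b=\ell+e$, where $\ell=Q_La_n(h)$ is independent of $t$ and $L=h^{-1/2}$. Applying \eqref{trace} to $\partial_xQ_La_n$ and to $(1-Q_L)a_n$, and using \eqref{weighted}, we get
\begin{equation}\label{ell}
h\norm{\ell_x}_\phi^2+\norm{e(0)}_\phi^2\lesssim d_n .
\end{equation}

From \eqref{entropy},
\[
(e^2)_t\le\big(\tfrac23e^3+\ell e^2\big)_x+\ell_xe^2+2\ell\ell_xe .
\]
Bernstein's inequality and \eqref{Bbounds} give $\norm\ell_{L^\infty}\lesssim h^{-1/4}$, $\norm{\ell_x}_{L^\infty}\lesssim h^{-3/4}$ and $\norm e_{L^\infty}\lesssim t^{-1/3}$. Hence
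\[
\frac d{dt}\norm e_\phi^2\lesssim(t^{-1/3}+h^{-1})\norm e_\phi^2+h^{1/2}\norm{\ell_x}_\phi^2 ,
\]
so that $\norm e_\phi^2\lesssim d_n$ throughout $I_n$. Moreover $\int\phi|\ell|^3\lesssim\norm{\phi\ell}_{L^\infty}\lesssim1+\norm{\ell_x}_\phi$. It follows that
\[
\int_{I_n}\!\int\phi|b|^3\,dx\,dt\lesssim h^{2/3}d_n+h+(hd_n)^{1/2}.
\]

By \eqref{entropy}, this quantity bounds the increase of $\int\psi b^2$ during the Burgers step. By \eqref{airy}, the preceding Airy step changes $\int\psi b^2$ by $-3d_n+O(h)$. Summing over $n$, we find for $d=\sum_nd_n$ that
\[
d\lesssim1+d^{1/2}+h^{2/3}d .
\]
Thus $d\lesssim1$ for small $h$. Finally, by \eqref{weighted} and \eqref{ell},
\[
\int_{I_n}\norm{(1-Q_M)b}_\phi^2\,dt\lesssim hM^{-2}\norm{\ell_x}_\phi^2+hd_n\lesssim(M^{-2}+h)d_n ,
\]
and we sum over $n$.
\end{proof}

\subsection{The error estimate}
We now put
\[
N=h^{-1/6},\qquad M=N^2,\qquad\eps=\norm{\min\{1,h^{1/3}\langle\xi\rangle^2\}\,\hat u_0},
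\]
and show that $\norm{v-u}\lesssim\eps$. Since $\eps\gtrsim h^{1/3}\norm{u_0}$, we may assume that $h$ is small.

Let $\bar u$ be the KdV solution whose initial value is the projection of $u_0$ onto $|\xi|\le N$, and let $Y=S(-t)\bar u$. Then $\norm{u-\bar u}\lesssim\eps$ by Lipschitz continuity. By \eqref{bourgain},
\[
\norm Y_{\W^\sigma}\lesssim N^\sigma\quad(\sigma\ge0),\qquad\norm Y_{\W^\sigma}\lesssim N^\sigma\eps\quad(\sigma\ge2).
\]
Lemma \ref{lem:bilinear}(iv) with $\vartheta(t)=t$ and the estimates \eqref{linear} give
\begin{gather}
\norm{\bar u}_{L^2_tL^\infty}+N^{-2}\norm{\bar u_{xx}}_{L^2_tL^\infty}+\norm{\bar u_x}_{L^\infty_xL^2_t}\lesssim1,\label{ubar}\\
\sum_j\norm{\bar u_x}^2_{L^\infty([0,T]\times[j,j+1])}\lesssim N^4\eps^2.\label{umax}
\end{gather}
We also have
\begin{equation}\label{shift}
\norm{S(\sigma)\bar u-\bar u}_{W^{2,\infty}}\lesssim h\norm{\bar u}_{H^6}\lesssim1,\qquad|\sigma|\le h .
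\end{equation}

Define $F$, $y$ and $w$ as in Lemma \ref{lem:relative}. Here $F=B^t(Y,Y)-B^\theta(Y,Y)$, and its symbol is $O(h|\xi\Omega|)=O(h\xi_+^3\xi_-)$. Thus
\[
\norm F\lesssim h\norm Y_{H^3}\norm Y_{H^2}\lesssim hN^5\eps\le\eps .
\]
Put $\delta=\theta(t)-t$ and $z=v-\bar u$. Then $y=S(\delta)\bar u$, $w=S(\delta)z$, $\norm{z(0)}\lesssim\eps$, and
\begin{equation}\label{z}
z_t+z_{xxx}=S(-\delta)g_x-S(t)F,\qquad g=yw+\tfrac12w^2,\qquad\norm g_{L^1}\lesssim\norm w .
\end{equation}

We cannot bound $y_x$ in $L^1_tL^\infty$ uniformly in $h$, so we correct the energy. For a constant $\kappa\in[1,M]$ let
\[
Q=Q_M-Q_\kappa,\qquad W=\partial_x^{-1}Qz,\qquad E=\norm w^2+\frac13\int\bar uW^2\,dx .
\]
We have $\norm W\le\kappa^{-1}\norm w$ and $\norm W_{L^\infty}\lesssim\kappa^{-1/2}\norm w$. We fix $\kappa=\kappa(R)$ so large that $\frac23\norm w^2\le E\le\frac43\norm w^2$.

If $a$ and $f$ both solve the Airy equation, then
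\begin{equation}\label{nf}
\frac d{d\sigma}\int af^2=-3\int a_xf_x^2 .
\end{equation}
The same computation, with \eqref{z} and the equation for $\bar u$, gives
\[
\frac d{dt}\int\bar uW^2=-3\int\bar u_x(Qz)^2-\int\bar u^2WW_x+2\int\bar uW\big(QS(-\delta)g-\partial_x^{-1}QS(t)F\big).
\]
Since $|\delta|M^3\le1$, the operator $QS(-\delta)$ is bounded on $L^1$ uniformly in $h$. The last two integrals are therefore $O(\norm{\bar u}_{L^\infty}\norm w^2+\eps\norm w)$. By Lemma \ref{lem:relative},
\begin{equation}\label{E}
E(t)\le E(0)+\int_0^t\Big(A_1+A_2+C\norm{\bar u}_{L^\infty}\norm w^2+C\eps\norm w\Big)dt',
\end{equation}
where
\[
A_1=\int\big(y_x(Qw)^2-\bar u_x(Qz)^2\big)\,dx,\qquad A_2=\int y_x(w-Qw)(w+Qw)\,dx .
\]

For $A_1$ we use \eqref{nf} again, with $a=S(\sigma)\bar u_x$ and $f=S(\sigma)Qz$ for $\sigma$ between $0$ and $\delta$. By \eqref{shift} and $hM^2=N^{-2}$,
\[
|A_1|\lesssim N^{-2}(1+\norm{\bar u_{xx}}_{L^\infty})\norm w^2 .
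\]

For $A_2$ we write
\[
w-Qw=Q_\kappa z+Q_\kappa(w-z)+(1-Q_M)b-(1-Q_M)y .
\]
By \eqref{shift} we may replace $y_x$ by $\bar u_x$ at the cost of $O(\norm w^2)$. Next,
\[
\norm{\bar u_xQ_\kappa(w-z)}\lesssim Nh\norm w,\qquad\norm{\bar u_x(1-Q_M)y}\lesssim M^{-2}\norm Y_{H^2}^2\lesssim\eps .
\]
Hence
\[
|A_2|\lesssim\eps^2+\norm w^2+\norm{\bar u_xQ_\kappa z}^2+\norm{\bar u_x(1-Q_M)b}^2 .
\]
By \eqref{umax} and Lemma \ref{lem:kato}, the time integral of the last term is $O(N^4\eps^2(M^{-2}+h))=O(\eps^2)$. From \eqref{z} we have $\norm{Q_\kappa z_t}\lesssim\norm w+\eps$. Together with \eqref{ubar} this gives
\[
\norm{\bar u_xQ_\kappa z}_{L^2([0,t]\times\R)}\lesssim\Big\|\sup_{t'\le t}|Q_\kappa z(t')|\Big\|\lesssim\eps+\int_0^t\norm w\,dt' .
\]

Inserting these bounds into \eqref{E}, we arrive at
\[
\norm{w(t)}^2\lesssim\eps^2+\int_0^t\big(1+\norm{\bar u}_{L^\infty}+N^{-2}\norm{\bar u_{xx}}_{L^\infty}\big)\norm w^2\,dt' .
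\]
By \eqref{ubar} and Gronwall's inequality, $\norm{v-\bar u}=\norm w\lesssim\eps$. We have shown the following.

\begin{theorem}\label{thm:L2}
Let $u_0\in L^2(\R)$ and $h\le1$, and let $v$ be given by one of the methods \eqref{methods}. Then
\[
\sup_{t\in[0,T]}\norm{v(t)-u(t)}\le C(T,\norm{u_0})\norm{\min\{1,h^{1/3}\langle\xi\rangle^2\}\,\hat u_0}.
\]
In particular $v\to u$ in $L^\infty([0,T];L^2)$ as $h\to0$. If $u_0\in H^s$ with $0<s\le2$, the error is $O(h^{s/6})$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

\subsection{The second iterate}
Let $\hat u_0$ be even, nonnegative, bounded, and supported in $[-L,L]$, with $\norm{\hat u_0}_{L^1}\lesssim\eta/L$. Here $\eta>0$ is small and independent of $h$. Expand the solutions of \eqref{UV} in powers of the data:
\[
V^{(1)}=u_0,\qquad V^{(k)}=\sum_{j=1}^{k-1}\int_0^tB^\theta(V^{(j)},V^{(k-j)})\,dt',
\]
and similarly for $U^{(k)}$. The $k$th terms have frequencies in $[-kL,kL]$. By induction their Fourier transforms are bounded by $c_k(Lt)^{k-1}\hat u_0^{*k}$, where $c_1=1$ and $c_k=\frac k{2(k-1)}\sum_jc_jc_{k-j}$. Comparison with the Catalan numbers gives $c_k\le4^{k-1}$.

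For small $\eta$ both series therefore converge in every Sobolev space. Their sums are $V$ and $U$, by Lemma \ref{lem:relative} and by uniqueness of smooth KdV solutions. With $G$ as in \eqref{G},
\begin{equation}\label{picard}
\Big|\hat V-\hat U-\frac{i\xi}2\int G(t)\,\hat u_0(\xi_1)\hat u_0(\xi_2)\,d\xi_1\Big|\le2\sum_{k\ge3}(4LT)^{k-1}\hat u_0^{*k}.
\end{equation}

Call $(\xi_1,\xi_2)$ \emph{resonant} if $\Omega$ is within $1/(T+1)$ of a nonzero multiple of $4\pi/h$. Since $\theta\in\frac h2\Z$, for such a pair and small $h$ we have
\begin{equation}\label{resonant}
\operatorname{Re}G(t)\ge t\cos1-2/|\Omega|\ge T/4,\qquad t\in[T/2,T].
\end{equation}
In the examples below $\delta=c/L^2$. The constant $c=c(T)$ is chosen so small that moving $\xi_1,\xi_2\in[-L,L]$ by at most $\delta$ changes $\Omega$ by less than $1/(T+1)$. Implicit constants are independent of $\eta$.

\subsection{Two examples}
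In the first example a long wave is in resonance with a short one. Let $s\ge0$, and define $L\sim h^{-1/2}$ by $3hL(L-1)=4\pi$. Take $\hat u_0=f+g$, where
\[
f=\frac\eta{L\delta}\mathbf 1_{\{||\xi|-1|\le\delta\}},\qquad g=\frac{\eta L^{-s}}{L\delta}\mathbf 1_{\{||\xi|-(L-1)|\le\delta\}} .
\]
Then $\norm f\sim\eta$, $\norm g\sim\eta L^{-s}$, and $\norm{u_0}_{H^s}\sim\eta$. On the window $|\xi-L|\le\delta$, all pairs that contribute to the integral in \eqref{picard} are resonant. By \eqref{resonant} the quadratic term is $\gtrsim\eta^2L^{-s}/(L\delta)$ there, so its $L^2$ norm over the window is $\gtrsim\eta^2L^{-s}$.

For the remainder we use $\hat u_0^{*k}\le f^{*k}+k\,g*\hat u_0^{*(k-1)}$, and note that $f^{*k}$ vanishes on the window unless $k\ge L/3$. By Young's inequality the right-hand side of \eqref{picard} has $L^2$ norm $O(\eta^3L^{-s}+2^{-L/3})$ over the window. Fixing $\eta$ small and then taking $h$ small, we obtain $\norm{V-U}_{H^r}\gtrsim\eta^2L^{r-s}$.

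The second example is a modulated periodic wave, with a period chosen so that the Airy step acts trivially on periodic functions. Let $0\le s<1/2$, and put
\[
\nu=(4\pi/h)^{1/3},\qquad n=\lceil\nu^{2s/(1-2s)}\rceil,\qquad L=3n\nu,
\]
\[
\hat u_0=\frac\eta{Ln\delta}\sum_{n\le|j|\le2n}\mathbf 1_{\{|\xi-j\nu|\le\delta\}} .
\]
Then $\norm{u_0}\sim\eta n^{-1/2}$ and $\norm{u_0}_{H^s}\sim\eta\nu^sn^{s-1/2}\lesssim\eta$. Consider the windows $|\xi-j\nu|\le\delta$ with $5n/2\le j\le3n$. Each such $j$ has at least $n/2$ representations $j=j_1+j_2$ with $n\le j_1,j_2\le2n$, and no other pairs of intervals contribute. At the centers $\Omega=3jj_1j_2\cdot4\pi/h$, so all contributing pairs are resonant. The quadratic term in \eqref{picard} is thus $\gtrsim\eta^2/(Ln\delta)$ on the windows, and its $L^2$ norm is $\gtrsim\eta\norm{u_0}$. The remainder has $L^2$ norm $O(\eta^2\norm{u_0})$. For small $\eta$ we get
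\[
\norm{V-U}\gtrsim\eta^2n^{-1/2}\sim\eta^2h^{s/(3-6s)}.
\]
The two examples prove the next theorem.

\begin{theorem}\label{thm:lower}
Let $R>0$ and $0\le r\le s$. For each of the methods \eqref{methods} there is $c_0>0$ such that, for all sufficiently small $h$ and all $t\in[T/2,T]$,
\[
\sup_{\norm{u_0}_{H^s}\le R}\norm{v(t)-u(t)}_{H^r}\ge c_0h^{(s-r)/2}.
\]
If $s<1/2$, then also
\[
\sup_{\norm{u_0}_{H^s}\le R}\norm{v(t)-u(t)}\ge c_0h^{s/(3-6s)}.
\]
\end{theorem}

Thus Theorem \ref{thm:main}(b) fails for $0<s<1/6$, and the convergence in Theorem \ref{thm:L2} is not uniform on balls in $L^2$. Finally, the exponent in Theorem \ref{thm:main}(a) cannot be improved by letting the constant depend on $u_0$ in an arbitrary way.

\begin{corollary}\label{cor:single}
Let $s>3/2$, $0\le r\le s$ and $\gamma>(s-r)/2$. Then there is $u_0\in H^s$ with
\[
\limsup_{h\to0}h^{-\gamma}\norm{v(T)-u(T)}_{H^r}=\infty .
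\]
\end{corollary}
\begin{proof}
Take $h_0$ from Theorem \ref{thm:main} with $R=1$. For integers $k\ge1/h_0$ let $\mathcal C_k$ be the set of $u_0$ in the closed unit ball of $H^s$ such that $\norm{v(T)-u(T)}_{H^r}\le kh^\gamma$ for all $h\le1/k$.

This set is weakly sequentially closed. Indeed, fix $h$ and let the data converge weakly. The functions $U$ and $V$ are bounded in $H^s$ and uniformly Lipschitz in time with values in $H^{s-1}$. Along a subsequence, $u(t)$ and $b(t)$ therefore converge weakly in $H^s$, and hence locally uniformly, for every $t$. The limits solve the same equations, and solutions bounded in $H^s$ are unique. The norm is weakly lower semicontinuous, which gives the claim.

If the corollary were false, the sets $\mathcal C_k$ would cover the unit ball. By Baire's theorem one of them would contain a ball $\{u_*+f:\norm f_{H^s}\le\rho\}$. By translation invariance it would contain $u_*(\cdot+j)+f$ for all $j$, and hence the weak limit $f$. This contradicts Theorem \ref{thm:lower} with $R=\rho$.
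\end{proof}

\end{document}
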